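\documentclass[journal,onecolumn]{IEEEtran}

\usepackage{amsmath,amssymb}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newenvironment{pf}{{\em Proof:} }{\ \rule{0.5em}{0.5em}\par\smallskip}

\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\E}[1]{{\rm E}\left[{#1}\right]}
\newcommand{\Vol}{\text{Vol}}

\begin{document}
\title{Capacity of Amplitude-Constrained Additive White Gaussian Noise Channels to Within 0.06 Bits in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An analytic upper bound is derived for the capacity of the $n$-dimensional additive white Gaussian noise (AWGN) channel with an amplitude constraint. The bound is proved to be within 0.04 nats (less than 0.058 bits) of capacity per $n$-dimensional symbol, for every $n$ and every signal-to-noise ratio (SNR). The remaining gap is closed asymptotically. For each $n$, three terms of the high-SNR expansion are determined. For large $n$, capacity is expressed through a scalar channel with an error $O((\log n)/n)$ that is uniform in the SNR. A conjecture of Thangaraj, Kramer and B\"ocherer on their test densities is also proved.
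\end{abstract}

\begin{IEEEkeywords}
additive white Gaussian noise channel, amplitude constraint, capacity, duality, heat flow
\end{IEEEkeywords}

\section{Introduction}
Consider the additive white Gaussian noise (AWGN) channel in $n$ real dimensions
\begin{equation}
\ul Y=\ul X+\ul Z,\qquad \|\ul X\|\le A
\end{equation}
where the entries of $\ul Z$ are independent standard Gaussians. The signal-to-noise ratio (SNR) is $P=A^2/n$, and $C_n(A)$ denotes the capacity in nats per $n$-dimensional symbol. The optimal input lies on finitely many concentric spheres \cite{Smith,Shamai,RC1}. It can be found numerically for given $n$ and $A$ \cite{Favano1}, but no general formula for $C_n(A)$ is known.

McKellips \cite{McKellips} gave a simple upper bound for $n=1$. Thangaraj, Kramer and B\"ocherer \cite{TKB} used duality to refine it and extend it to vector channels. They obtain a gap to capacity of 0.1 bits for $n=1$, and of 0.15 bits for $n=2$ up to 4.5 dB. Above 4.5 dB their evidence for $n=2$ is numerical.

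Later work is sharp at the ends of the SNR range. The scalar bound was tightened at low SNR in \cite{RC2}. Dytso, Al, Poor and Shamai \cite{DAPS} determined exactly when one sphere is optimal. The sphere-packing bound of \cite{Favano2} is tight as the SNR grows. For $n=1$, Fan, Zou, Gao and Wang \cite{Fan} recently found the high-SNR expansion to all orders. We know of no earlier bound whose gap was shown to be bounded independently of both $n$ and $A$.

Our main result, Theorem~\ref{thm:main}, is a bound that is within 0.058 bits of capacity for all $n$ and $A$. This is the total gap, not the gap per dimension, and the proof uses no numerical evaluation. The bound is never worse than the analytic bounds of \cite{McKellips,TKB}, whose gap we show to be unbounded in $n$. We then determine capacity asymptotically. Theorem~\ref{thm:snr} builds on \cite{Fan} and gives $C_n(A)$ up to $O(A^{-3})$ for each $n$. Theorem~\ref{thm:dim} gives one formula whose error vanishes whenever $n+A\to\infty$.

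Section~\ref{sec:prelim} collects notation and two lemmas. Section~\ref{sec:low} displays the bound for real and complex channels, and Section~\ref{sec:nD} proves it in all dimensions. Section~\ref{sec:asym} states the asymptotic results, which are proved in the appendices.

\section{Preliminaries}
\label{sec:prelim}
Logarithms are natural. We write $Z$ for a standard Gaussian scalar, $\psi$ for its density, $Q$ for its tail function, and $\Phi=1-Q$. Let $\Vol(r)$ be the volume of the $n$-dimensional ball of radius $r$, let $\sigma_n=n\Vol(1)$, and let $\ul U$ be uniform on the unit sphere. A function of $\ul y$ that depends only on $z=\|\ul y\|$ is called radial. We also write it as a function of $z$, and a prime denotes $d/dz$. We use
\begin{align}
M_n(x)&=\E{e^{xU_1}}=\Gamma(n/2)\,(2/x)^{n/2-1}I_{n/2-1}(x)=\prod_{k\ge1}\left(1+x^2/j_k^2\right)\label{eq:M}\\
p_r(z)&=(2\pi)^{-n/2}e^{-(z^2+r^2)/2}M_n(rz)\label{eq:p}\\
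G_n(r,z)&=\int_{\|\ul y\|>z}p_r(\ul y)\,d\ul y
\end{align}
where $I_\nu$ is the modified Bessel function and the $j_k$ are the positive zeros of the Bessel function $J_{n/2-1}$ \cite{Watson}. The input $r\ul U$ has output density $p_r$ and rate
\[
S_n(r)=h(p_r)-\tfrac n2\log(2\pi e).
\]
If $f$ is radial and $\|\ul x\|=r$, then $\E{f(\ul x+\ul Z)}=\int p_rf\,d\ul y$. The divergence theorem and $M_n'(x)=xM_{n+2}(x)/n$ give
\begin{equation}
\frac{\partial G_n(r,z)}{\partial r}=\frac{\sigma_n\,r z^n}{n(2\pi)^{n/2}}\,e^{-(z^2+r^2)/2}M_{n+2}(rz)\ge0.\label{eq:dG}
\end{equation}

The dual bound \cite{CK} states that $C_n(A)\le\max_{\|\ul x\|\le A}D(\ul x;q)$ for every test density $q$, where $D(\ul x;q)$ is the divergence from the law of $\ul x+\ul Z$ to $q$. With $q$ proportional to $e^f$, this gives
\begin{equation}
(2\pi e)^{n/2}e^{C_n(A)}\le\int e^{f}\,d\ul y\qquad\text{if }\ \E{f(\ul x+\ul Z)}\ge0\ \text{ for all }\|\ul x\|\le A.\label{eq:dual}
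\end{equation}

We abbreviate $p=p_A$ and $s=p'/p$.

\begin{lemma}\label{lem:shape}
There is an $m\in[0,A)$ such that $s>0$ on $(0,m)$, $s(m)=0$, and $s<0$ on $(m,\infty)$. Moreover, $s'\ge-1$.
\end{lemma}
\begin{pf}
By \eqref{eq:M} and \eqref{eq:p},
\[
s(z)=-z+A\frac{M_n'(Az)}{M_n(Az)}=z\left[\sum_{k\ge1}\frac{2A^2}{j_k^2+A^2z^2}-1\right].
\]
The bracket is strictly decreasing, and $s(A)<0$ because $M_n'<M_n$. The last claim holds because $\log M_n$ is convex.
\end{pf}

The next lemma is a case of Karlin's variation-diminishing property \cite{Karlin}, which was applied to this channel in \cite{DAPS}.

\begin{lemma}\label{lem:sign}
Let $\kappa$ be a signed measure on $(0,\infty)$ that is non-negative below some $z_1\ge0$ and non-positive above $z_1$. Let $0\le r_1\le r_2$. If $\int M_n(r_2z)\,d\kappa$ converges absolutely and is non-negative, then $\int M_n(r_1z)\,d\kappa\ge0$.
\end{lemma}
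\begin{pf}
By \eqref{eq:M}, the ratio $\ell(z)=M_n(r_1z)/M_n(r_2z)$ is positive and non-increasing. Hence $\int(\ell(z)-\ell(z_1))M_n(r_2z)\,d\kappa\ge0$.
\end{pf}

Finally, define
\begin{equation}
H(z)=\sigma_n\int_z^\infty p(a)\log\frac{p(a)}{p(z)}\;a^{n-1}\,da.\label{eq:H}
\end{equation}
We have $H(0)=-h(p)-\log p(0)$, $H'(z)=-s(z)G_n(A,z)$, and $H(m)<0$. Thus, if $H(0)>0$, then $H$ has exactly one zero in $(0,m)$. We call this zero $\rho$.

\section{Real and Complex AWGN Channels}
\label{sec:low}
For large $A$, the density $p$ has a crater around the origin. Our test density fills this crater with ``water'' up to the level $p(\rho)$, see Fig.~\ref{fig:test}. If $H(0)\le0$, then no filling is needed and $C_n(A)=S_n(A)$. Suppose that $H(0)>0$.

\begin{figure}[t]
\centering
\begin{tikzpicture}[xscale=0.8,yscale=0.9]
\fill[black!15] plot[domain=-2.16:2.16,samples=60] (\x,{2.5*(exp(-(\x-3)*(\x-3)/2)+exp(-(\x+3)*(\x+3)/2))}) -- cycle;
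\draw[dashed] plot[domain=-2.16:2.16,samples=60] (\x,{2.5*(exp(-(\x-3)*(\x-3)/2)+exp(-(\x+3)*(\x+3)/2))});
\draw[thick] plot[domain=2.16:6.5,samples=60] (\x,{2.5*exp(-(\x-3)*(\x-3)/2)});
\draw[thick] plot[domain=-6.5:-2.16,samples=60] (\x,{2.5*exp(-(\x+3)*(\x+3)/2)});
\draw[thick] (-2.16,1.757) -- (2.16,1.757);
\draw[<->] (-7,0) -- (7,0) node[below] {$y$};
\foreach \a/\b in {-3/{-A},-2.16/{-\rho},2.16/{\rho},3/{A}} \draw (\a,0.08) -- (\a,-0.08) node[below] {$\b$};
\node[above] at (0,1.757) {$p(\rho)$};
\end{tikzpicture}
\caption{The test density for $n=1$, up to normalization. The shaded region is the water.}
\label{fig:test}
\end{figure}

For the real channel we have $p(z)=\frac12[\psi(z-A)+\psi(z+A)]$, and the bound is
\begin{equation}
\bar C_1(A)=\log\frac{2\rho+[Q(\rho-A)+Q(\rho+A)]/p(\rho)}{\sqrt{2\pi e}}.\label{eq:C1}
\end{equation}
For the complex channel we have $p(z)=\frac1{2\pi}e^{-(z^2+A^2)/2}I_0(Az)$, and $G_2$ is the Marcum function $Q_1$. The bound is
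\begin{equation}
\bar C_2(A)=\log\left(\frac{\rho^2}{2e}+\frac{e^{(\rho^2+A^2)/2}\,Q_1(A,\rho)}{e\,I_0(A\rho)}\right).
\end{equation}
Both expressions are within 0.058 bits of capacity, as we prove next for general $n$.

\section{$n$-Dimensional AWGN Channel}
\label{sec:nD}
If $H(0)\le0$, set $\bar C_n(A)=S_n(A)$. If $H(0)>0$, set
\begin{equation}
V=\Vol(\rho)+\frac{G_n(A,\rho)}{p(\rho)},\qquad
\bar C_n(A)=\log\frac{V}{(2\pi e)^{n/2}},\qquad
1-\beta=\frac1{Vp(\rho)}.\label{eq:bound}
\end{equation}

\begin{theorem}\label{thm:main}
For every $n\ge1$ and every $A>0$,
\begin{equation}
\bar C_n(A)-0.04\le C_n(A)\le\bar C_n(A).
\end{equation}
More precisely, the gap is zero if $H(0)\le0$. Otherwise $0<\beta<1$ and the gap is at most $0.04\,(1-\beta)$.
\end{theorem}

The case $H(0)\le0$ lies within the single-sphere regime of \cite{DAPS}. The next two subsections prove the theorem.

\subsection{Water-Filling Upper Bound}
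Suppose first that $H(0)\le0$, and take $f=\log p+h(p)$. Then $f(0)\ge0$, $\int pf\,d\ul y=0$, and $\int e^f d\ul y=e^{h(p)}$. If $H(0)>0$, take instead
\begin{equation}
f(z)=\begin{cases}0,&z\le\rho\\ \log\big(p(z)/p(\rho)\big),&z>\rho.\end{cases}\label{eq:f}
\end{equation}
Then $\int pf\,d\ul y=H(\rho)=0$ and $\int e^fd\ul y=V$.

In both cases Lemma~\ref{lem:shape} shows that $f$ is non-negative up to some radius and negative beyond it. Apply Lemma~\ref{lem:sign} with $d\kappa=f(z)z^{n-1}e^{-z^2/2}dz$ and $r_2=A$. We obtain $\int p_rf\,d\ul y\ge0$ for all $r\le A$, so \eqref{eq:dual} gives $C_n(A)\le\bar C_n(A)$. Since $S_n(A)$ is achievable, the case $H(0)\le0$ is complete.

We record a weaker bound for later use. The function \eqref{eq:f} is at least $\log(p/p(\rho))$ everywhere. Integrating against $p$ gives $1/p(\rho)\le e^{h(p)}$. Thus, in both cases,
\begin{equation}
e^{C_n(A)}\le e^{S_n(A)}+\frac{\Vol(A)}{(2\pi e)^{n/2}}.\label{eq:crude}
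\end{equation}

\subsection{Heat-Flow Lower Bound}
Let $H(0)>0$. The test density $q_0=e^f/V$ splits as $q_0=u+v_0$, where
\[
u=(1-\beta)p,\qquad v_0(z)=(1-\beta)\big(p(\rho)-p(z)\big)\,1\{z\le\rho\}.
\]
The water $v_0$ is non-negative and non-increasing. Its mass is $\beta$, so $0<\beta<1$. Since $\int uf\,d\ul y=0$ and $v_0f=0$, we have
\begin{equation}
h(q_0)=\log V.\label{eq:hq0}
\end{equation}

We now use the water itself as an input. With probability $1-\beta$ transmit $A\ul U$, and with probability $\beta$ draw $\ul X$ from the density $v_0/\beta$. This input is permitted because $\rho<A$. Let $v_t$ be the convolution of $v_0$ with the Gaussian density of covariance $t\,{\rm I}$, and let $q_t=u+v_t$. The channel output has density $q_1$, so we must bound the entropy that is lost between $t=0$ and $t=1$.

\begin{lemma}\label{lem:flow}
For $t>0$ we have $\frac{d}{dt}h(q_t)\ge-0.08\int_{\|\ul y\|<m}u\,d\ul y$.
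\end{lemma}
\begin{pf}
The functions $u$ and $v_t$ and their derivatives have Gaussian tails, and $u\le q_t$ gives $|\log q_t|=O(1+z^2)$. We may therefore differentiate under the integral and integrate by parts, as in de Bruijn's identity \cite{Stam}. From $\partial_tq_t=\frac12\Delta v_t$ we get
\begin{equation}
\frac{d}{dt}h(q_t)=\frac12\int\frac{v_t'\,q_t'}{q_t}\,d\ul y.\label{eq:debruijn}
\end{equation}
The function $v_0$ is a mixture of indicators of centered balls, so \eqref{eq:dG} shows that $v_t'\le0$. For $z\ge m$ we also have $u'\le0$. The integrand in \eqref{eq:debruijn} is thus non-negative for $z\ge m$.

For $0<z<m$, put $\theta=u/q_t\in(0,1]$ and $\eta=q_t'/q_t$. Then
\[
\frac{v_t'q_t'}{q_t}=u\left(\frac{\eta^2}{\theta}-s\eta\right),\qquad \theta'=\theta(s-\eta)
\]
and Lemma~\ref{lem:shape} gives
\[
\Delta u=u\left(s^2+s'+\frac{n-1}{z}\,s\right)\ge u\,(s^2-1).
\]
The dimension has now disappeared. Define
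\[
g=\frac{\theta}{8}+\frac{\theta^2}{40}+\frac{\theta^3}{100},\qquad
k=\theta\frac{dg}{d\theta}=\frac{\theta}{8}+\frac{\theta^2}{20}+\frac{3\theta^3}{100}.
\]
Since ${\rm div}(g\nabla u)=g\Delta u+k\,us(s-\eta)$, we have
\begin{equation}
\frac{v_t'q_t'}{q_t}+{\rm div}(g\nabla u)\ge u\left[\frac{\eta^2}{\theta}-(1+k)s\eta+(g+k)s^2\right]-ug.\label{eq:form}
\end{equation}
The quadratic form in brackets is non-negative, because $k\le\theta/8+0.08\,\theta^2$ and hence
\[
(1+k)^2\le1+0.25\,\theta+0.21\,\theta^2\le1+0.3\,\theta+0.16\,\theta^2=\frac{4(g+k)}{\theta}.
\]
Also $g\le0.16$. Now integrate \eqref{eq:form} over the ball of radius $m$. The divergence term integrates to zero because $\nabla u=0$ on the boundary.
\end{pf}

Since $m<A$, we have $\int_{\|\ul y\|<m}p\,d\ul y\le\Pr[A+Z_1<A]=1/2$. Dominated convergence gives $h(q_t)\to h(q_0)$ as $t\to0$. Lemma~\ref{lem:flow} and \eqref{eq:hq0} now yield
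\[
h(q_1)\ge\log V-0.04\,(1-\beta)
\]
which completes the proof of Theorem~\ref{thm:main}.

\subsection{Comparison with Earlier Bounds}
The test densities of \cite{TKB} are constant for $z\le A$ and proportional to $e^{-(z-A)^2/2}$ for $z>A$. Their analytic bounds are McKellips-type bounds, refined bounds, and $\frac n2\log(1+P)$. We claim that $\bar C_n(A)$ is at most each of these.

We may assume that $H(0)>0$. For any radial density $q$ we have $h(q_0)\le-\int(u+v_0)\log q\,d\ul y$. Hence, for $\|\ul x\|=A$,
\begin{equation}
\bar C_n(A)\le\max\Big\{D(\ul x;q),\ \sup_{z\le A}\big(-\log q(z)\big)-\tfrac n2\log(2\pi e)\Big\}.\label{eq:compare}
\end{equation}
Each McKellips-type or refined bound in \cite{TKB} is an upper bound on the first entry, and equals the second entry plus a non-negative term. For the Gaussian density with variance $1+P$ per dimension, the first entry is $\frac n2\log(1+P)$ and the second is smaller. This proves the claim.

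It is conjectured in \cite{TKB} that, for the test densities used there, $D(\ul x;q)$ is largest at $\ul x=\ul 0$ or at $\|\ul x\|=A$. These densities are unimodal in $z$, so the following result proves the conjecture. The case $q=p$ is due to \cite{DAPS}.

\begin{proposition}
Let $q$ be a radial density with $|\log q(z)|\le c(1+z^2)$ for some $c$. Suppose that $q$ is non-decreasing up to some radius and non-increasing beyond it. Then the maximum of $D(\ul x;q)$ over $\|\ul x\|\le A$ is attained at $\ul x=\ul 0$ or at $\|\ul x\|=A$.
\end{proposition}
\begin{pf}
For $r=\|\ul x\|$, the divergence is a constant minus $\int G_n(r,z)\,d\log q(z)$. By \eqref{eq:dG}, its derivative at $r>0$ is a negative multiple of $\int M_{n+2}(rz)\,d\kappa$, where $d\kappa=z^ne^{-z^2/2}\,d\log q(z)$. By Lemma~\ref{lem:sign}, if the derivative is non-positive at $r_2$, then it is non-positive on $(0,r_2]$. So the divergence is first non-increasing and then increasing.
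\end{pf}

\section{Asymptotically Exact Expressions}
\label{sec:asym}
\subsection{High SNR}
We use the following result from \cite[Theorem 1.3]{Fan}. There is a measure $\mu$ on $[0,\infty)$, with uniformly bounded mass on unit intervals, such that $w=\psi*\mu$ satisfies
\begin{align}
&\E{\log w(t+Z)}\ge0\ \text{ for }t\ge0,\ \text{ with equality on the support of }\mu,\label{eq:kkt}\\
&w(y)\le ce^{-y^2/2}\ \text{ for }y<0,\qquad |w(y)-1|\le ce^{-c'y^{2/3}}\ \text{ for }y\ge0\label{eq:decay}
\end{align}
for constants $c,c'>0$. Define
\[
\alpha=\int_{-\infty}^\infty\big(w(y)-1\{y>0\}\big)dy,\qquad
\gamma=\int_{-\infty}^\infty y\,\big(w(y)-1\{y>0\}\big)dy.
\]
It is shown in \cite{Fan} that $\sqrt{2\pi e}\,e^{C_1(A)}-2(A+\alpha)$ vanishes faster than any power of $A$. Appendix A proves the following expansion for vector channels.

\begin{theorem}\label{thm:snr}
For fixed $n$ and $A\to\infty$,
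\begin{equation}
(2\pi e)^{n/2}e^{C_n(A)}=\sigma_n\left[\frac{A^n}{n}+\alpha A^{n-1}+(n-1)\Big(\frac12-\gamma\Big)A^{n-2}\right]+O(A^{n-3}).\label{eq:three}
\end{equation}
\end{theorem}

The analytic upper and lower bounds of \cite{TKB} differ at the order $A^{n-1}$. For the complex channel, \eqref{eq:three} determines $e^{C_2}$ up to a vanishing error:
\[
e^{C_2(A)}=\frac{A^2+2\alpha A+1-2\gamma}{2e}+O(1/A).
\]

Theorem~\ref{thm:main} also locates $\alpha$. For $n=1$ and $A\to\infty$, the function $H(A-y)$ tends to $\frac12[(y^2-1)\Phi(y)+y\psi(y)]$, whose positive zero is $y_0=0.8399\ldots$ Hence $V/2-A\to\Phi(y_0)/\psi(y_0)-y_0$ and $(1-\beta)V/2\to1/\psi(y_0)$. These limits are approximately $2.012$ and $3.567$, so
\[
1.86<\alpha<2.02.
\]
The bounds in \cite{Fan} are approximately $0.90$ and $2.07$.

\subsection{High Dimensions}
For $\lambda>0$ define
\begin{equation}
F(\lambda)=\sup_{T\ge0}\big\{I(T;T+Z)-\lambda\E{T}\big\}
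\end{equation}
where $T$ has finite mean and is independent of $Z$. This is the Lagrangian form of the capacity of the scalar intensity channel studied in \cite{LMW}. Appendix B shows that $F$ describes the gain over a single sphere, with $T$ playing the role of the depth $A-\|\ul X\|$.

\begin{theorem}\label{thm:dim}
As $n\to\infty$,
\begin{equation}
\sup_{A>0}\big|C_n(A)-S_n(A)-F(n/A)\big|=O\left(\frac{\log n}{n}\right).\label{eq:dim}
\end{equation}
The same difference tends to zero for each fixed $n\ge2$ as $A\to\infty$. It therefore tends to zero whenever $n\ge2$ and $n+A\to\infty$.
\end{theorem}

Lemma~\ref{lem:radial} in Appendix B and Stirling's formula make the first term explicit. For $P\ge1$ and large $n$,
\begin{equation}
C_n(A)=\frac{n-1}{2}\log(1+P)+\frac12\log(2e)+F\big(\sqrt{n/P}\big)+O\left(\frac1P+\frac{\log n}{n}\right).\label{eq:explicit}
\end{equation}
Since $F(\lambda)\to0$ as $\lambda\to\infty$, one sphere is asymptotically optimal as long as $A=o(n)$. By contrast, it is exactly optimal only up to $A\approx1.86\sqrt n$ \cite{DAPS}.

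\subsection{Remarks}
The test densities of \cite{TKB} cannot give a gap that is bounded in $n$. Take $A=n/\lambda$ with $\lambda=\sqrt{\log n}$, so that $C_n(A)=S_n(A)+o(1)$. For a radial $q$ and $\|\ul x\|=A$ we have $D(\ul x;q)=S_n(A)+D(p\|q)$. Under $p$, the radius is within a bounded distance of $A+\lambda/2$ in probability. The event $A<z<A+3\lambda/4$ thus has probability tending to one. Under any test density of \cite{TKB}, the density of $t=z-A$ on $(0,2\lambda)$ is proportional to $e^{\lambda t-t^2/2+o(1)}$, so the same event has probability at most $e^{-\lambda^2/32}$ for large $n$. By data processing, the gap is at least $(\frac1{32}-o(1))\log n$. By \eqref{eq:explicit}, the gap of $\frac n2\log(1+P)$ is $(\frac12-o(1))\log n$.

We have not found an exact formula for all finite $n$ and $A$, and we do not claim that the constant $0.04$ is the best possible. The quantities $\alpha$, $\gamma$ and $F$ are defined by scalar problems for which we know no closed-form solution. Theorem~\ref{thm:snr} and the interval for $\alpha$ are the only results above that depend on \cite{Fan}.

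\section*{Appendix A}
We prove Theorem~\ref{thm:snr}. Constants in this appendix may depend on $n$. Put $L=\log w$ and $\epsilon=(n-1)/(2A)$.

All derivatives of $w$ are bounded, because $\mu$ has bounded mass on unit intervals. Interpolation with \eqref{eq:decay} shows that $w'$ and $w''$ decay faster than any power of $|y|$. Hence $L$, $L'$ and $L''$ decay faster than any power as $y\to+\infty$. The probability measure $\psi(y-t)\mu(dt)/w(y)$ has mean $L'(y)+y$ and variance $L''(y)+1$. Its moments increase with $y$, so they are bounded for $y\le0$. Thus $L=O(1+y^2)$, $L'=O(1+|y|)$ and $L''=O(1)$ on the whole line.

Integrating the equality in \eqref{eq:kkt} against $\mu(dt)$ and $t\,\mu(dt)$ gives $\int wL\,dy=0$ and $\int(yw+w')L\,dy=0$. Also $w'L$ is the derivative of $wL-w$. Therefore
\begin{equation}
\int wL\,dy=0,\qquad\int w'L\,dy=-1,\qquad\int y\,wL\,dy=1.\label{eq:moments}
\end{equation}
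By \eqref{eq:decay}, as $B\to\infty$,
\begin{equation}
\int_{-\infty}^B(B-y)^{n-1}w\,dy=\frac{B^n}{n}+\alpha B^{n-1}-(n-1)\gamma B^{n-2}+O(B^{n-3}).\label{eq:wint}
\end{equation}

\emph{Upper bound.} Let $f_0(z)=L(A+\epsilon-z)$ and $\ul x=(A-t,0,\dots,0)$ with $0\le t\le A$. We claim that
\begin{equation}
\E{f_0(\ul x+\ul Z)}=\E{L(t-Z_1)}+O\big(A^{-2}(1+t)^{-2}\big).\label{eq:claim}
\end{equation}
Write $A+\epsilon-\|\ul x+\ul Z\|=t-Z_1+\xi$, so that $|\xi|\le\epsilon+2\|\ul Z\|$. If $t>A/2$, then both expectations in \eqref{eq:claim} are $O(A^{-4})$ by the decay of $L$.

Let $t\le A/2$. The event $\|\ul Z\|>A/4$ contributes an exponentially small amount. On its complement, with $W=Z_2^2+\dots+Z_n^2$, we have
\[
\xi=\epsilon-\frac{W}{\|\ul x+\ul Z\|+A-t+Z_1}=\frac{n-1-W}{2A}+O\left(\frac{(1+t)(1+\|\ul Z\|)^3}{A^2}\right)
\]
and $|\xi|\le\epsilon+2W/A$. Expand $L$ around $t-Z_1$ with a second-order remainder. The term of order $1/A$ has mean zero, because $W$ has mean $n-1$ and is independent of $Z_1$. The other terms have mean $O(A^{-2}(1+t)^{-2})$ by the decay of $L'$ and $L''$. This proves \eqref{eq:claim}.

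Next let $b(z)=(1+|A-z|)^{-2}$. Then $\E{b(\ul x+\ul Z)}$ is at least a positive constant times $(1+t)^{-2}$. By \eqref{eq:kkt} and \eqref{eq:claim}, the function $f=f_0+KA^{-2}b$ satisfies the condition in \eqref{eq:dual} for a large enough constant $K$. Moreover,
\[
\int e^fd\ul y=\sigma_n\int_{-\infty}^{A+\epsilon}(A+\epsilon-y)^{n-1}w\,dy+O(A^{n-3}).
\]
By \eqref{eq:wint}, this equals the right-hand side of \eqref{eq:three}.

\emph{Lower bound.} Take any finite measure on the ball of radius $A$, with mass $N$, and let $q$ be its convolution with the noise density. Then
\begin{equation}
\int q(1-\log q)\,d\ul y=N\big(1+h(q/N)-\log N\big)\le e^{h(q/N)}\le(2\pi e)^{n/2}e^{C_n(A)}.\label{eq:primal}
\end{equation}
Fix a smooth $\chi_0:\mathbb R\to[0,1]$ that equals $1$ on $(-\infty,1/4]$ and $0$ on $[1/2,\infty)$. Put $\chi(t)=\chi_0(t/A)$ and
\[
\mu_A(dt)=dt+\chi(t)\big(\mu(dt)-dt\big).
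\]
This is a non-negative measure on $[0,\infty)$. For $0\le t\le A$, spread the mass $\sigma_n(A-t)^{n-1}\mu_A(dt)$ uniformly over the sphere of radius $A-t$.

Write $z=A-y$. For $A/4\le z\le 2A$ and $A/8\le r\le A$, the large-argument expansion of $I_\nu$ gives
\[
\sigma_nr^{n-1}p_r(z)=(r/z)^{(n-1)/2}\,\psi(r-z)\,\big(1+O(A^{-2})\big).
\]
Smaller radii $r$ contribute $O(e^{-A})$. Hence, for $-A\le y\le3A/4$,
\begin{equation}
q=\int\left[1+\frac{(n-1)(y-t)}{2z}+O\left(\frac{1+(y-t)^2}{A^2}\right)\right]\psi(y-t)\,\mu_A(dt)+O(e^{-A}).\label{eq:qexp}
\end{equation}
We distinguish three regions.
\begin{itemize}
\item $y>A^{1/4}$: We claim that $q=1+O(A^{-2})$. For $y\ge3A/4$ this holds because the input is Lebesgue measure on the ball of radius $A/2$. Otherwise insert $\chi(t)=\chi(y)+\chi'(y)(t-y)+O((t-y)^2/A^2)$ in \eqref{eq:qexp}. The integrals of $(t-y)^j\psi(y-t)$ against $\mu(dt)-dt$ for $j=0,1,2$ are $w-1$, $w'$ and $w''+w-1$, and these are $O(A^{-2})$. Thus $q(1-\log q)=1+O(A^{-4})$ in this region.
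\item $|y|\le A^{1/4}$: We may replace $\mu_A$ by $\mu$ in \eqref{eq:qexp}, and the error $O(e^{-A})$ is negligible relative to $w$. Thus $q/w=1-\epsilon L'+O((1+y^2)/A^2)$, and
\[
q(1-\log q)=w-wL+\epsilon w'L+O\left(\frac{w|L|(1+y^2)+w(L')^2}{A^2}+\frac{1+y^4}{A^4}\right).
\]
The error integrates over $y$ in this region to $O(A^{-2})$.
\item $y<-A^{1/4}$: Here $q\le1$ for large $A$, so $q(1-\log q)\ge0$.
\end{itemize}
Adding the three regions and using the decay of $w$, we obtain
\[
\int q(1-\log q)\,d\ul y\ge\sigma_n\int_{-\infty}^A(A-y)^{n-1}\big(w-wL+\epsilon w'L\big)dy-O(A^{n-3}).
\]
By \eqref{eq:moments}, the terms $-wL$ and $\epsilon w'L$ contribute $(n-1)A^{n-2}$ and $-\frac{n-1}{2}A^{n-2}$ to the last integral, up to $O(A^{n-3})$. Now \eqref{eq:wint} and \eqref{eq:primal} give the lower bound in \eqref{eq:three}.

\section*{Appendix B}
We prove Theorem~\ref{thm:dim}. In this appendix $c$ denotes absolute constants. Define
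\[
b_n=\log\frac{\sigma_n}{(2\pi e)^{(n-1)/2}},\qquad
\Lambda(r)=b_n+\frac{n-1}{2}\log(r^2+n),\qquad
\delta(r)=\frac12\log\frac{r^2+n}{r^2+1}+\frac{c\,n}{r^2+n}.
\]
By concavity of mutual information, it suffices to consider inputs $\ul X=R\,\ul U$, where $R\in[0,A]$ is independent of $\ul U$.

\begin{lemma}\label{lem:radial}
For $n\ge2$ and such inputs,
\[
I(R;R+Z)+\E{\Lambda(R)-\delta(R)}\le I(\ul X;\ul Y)\le I(R;R+Z)+\E{\Lambda(R)}.
\]
\end{lemma}
\begin{pf}
Jointly with $R$, the norm $\|\ul Y\|$ is distributed as $N=\sqrt{Y_1^2+W}$. Here $Y_1=R+Z$, and $W$ is an independent chi-square variable with $n-1$ degrees of freedom. Since $\ul Y$ is isotropic,
\begin{equation}
I(\ul X;\ul Y)=h(N)-h(Z)+b_n+(n-1)\E{\log N}.\label{eq:iso}
\end{equation}
Given $R$, the variable $N$ is a 1-Lipschitz function of a standard Gaussian vector, so its variance is at most one. Thus $h(N)=I(R;N)+h(N|R)\le I(R;Y_1)+h(Z)$. Jensen's inequality gives $\E{\log N|R}\le\frac12\log(R^2+n)$, and the upper bound follows.

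For the lower bound, use
\[
h(N)\ge h(N|W)=h(|Y_1|)+\E{\log(|Y_1|/N)}.
\]
The difference $h(Y_1)-h(|Y_1|)$ is the entropy of the sign of $Y_1$ given $|Y_1|$. Assigning the probabilities $1/(1+e^{\mp|Y_1|})$ to the two signs bounds it by $\E{\log(1+e^{-Y_1})}\le\E{e^{1/2-R}}$. Expanding $\log|1+Z/r|$ for large $r$, and using continuity for bounded $r$, we have
\begin{equation}
\E{\log|r+Z|}\ge\tfrac12\log(r^2+1)-\frac{c}{r^2+1}.\label{eq:log1}
\end{equation}
Finally, we have
\begin{equation}
\E{\log N|R=r}\ge\tfrac12\log(r^2+n)-\frac{c}{r^2+n}.\label{eq:logn}
\end{equation}
For $n<8$ this follows from \eqref{eq:log1}. For $n\ge8$ it follows from Jensen's inequality, because integrating the Laplace transform of $N^2$ gives
\[
\E{N^{-2}|R=r}=\frac12\int_0^1(1-a)^{n/2-2}e^{-ar^2/2}\,da\le\frac1{r^2+n-4}.
\]
Inserting these estimates in \eqref{eq:iso} proves the lower bound.
\end{pf}

In particular, $\Lambda(A)-\delta(A)\le S_n(A)\le\Lambda(A)$. Observe that $\delta(r)\le cn/r^2$ and $\delta(r)\le\frac12\log n+c$.

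\begin{lemma}\label{lem:F}
For $\lambda>0$,
\[
\max\left\{1,\frac1{\lambda\sqrt{2\pi e}}\right\}\le e^{F(\lambda)}\le1+\frac{e^{-2\lambda^2}}{\lambda\sqrt{2\pi e}}.
\]
Consequently, $F(\lambda/2)-F(\lambda)\le\log3$.
\end{lemma}
\begin{pf}
For the lower bound, take $T=0$, or take $T$ exponential with mean $1/\lambda$ and use $h(T+Z)\ge h(T)$.

For the upper bound, let $y_-<y_+$ be the zeros of the parabola $\lambda y+(1-y^2)/2$, and note that $y_+>2\lambda$. Let $f$ equal the parabola for $y\le y_+$ and zero for $y>y_+$. Then $\E{f(Z)}\ge0$, and $f$ changes sign only at $y_-$. Hence $\E{f(t+Z)}\ge e^{ty_--t^2/2}\,\E{f(Z)}\ge0$ for $t\ge0$. Now use the test density proportional to $e^{f(y)-\lambda y}$, whose normalizing constant is at most $\sqrt{2\pi e}+e^{-2\lambda^2}/\lambda$.
\end{pf}

Put $\lambda=n/A$ and let $n$ be large. We prove \eqref{eq:dim} in two ranges.

\emph{The range $\lambda^2\ge4\log n$.} Lemma~\ref{lem:F} gives $0\le F(\lambda)\le n^{-8}$. From \eqref{eq:crude} and $S_n(A)\ge\Lambda(A)-\frac12\log n-c$ we get
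\[
0\le C_n(A)-S_n(A)\le\frac{cA}{\sqrt n}\left(1+\frac{\lambda^2}{n}\right)^{-(n-1)/2}\le c\,n^{-3/2}
\]
where we used $A\le n$.

\emph{The range $\lambda^2<4\log n$.} Here $n/A^2<4(\log n)/n$, so $S_n(A)=\Lambda(A)+O((\log n)/n)$.

For the upper bound, let $\lambda_1=\Lambda'(A)=(n-1)A/(A^2+n)$. We claim that $\Lambda(r)\le\Lambda(A)-\lambda_1(A-r)$ on $[0,A]$. For $r\ge\sqrt n$ this holds by concavity. For $r\le\sqrt n$ it holds because
\[
\Lambda(A)-\Lambda(r)\ge\frac{n-1}{2}\log\frac{A^2}{2n}\ge n-1\ge\lambda_1A.
\]
Lemma~\ref{lem:radial} with $T=A-R$ gives $C_n(A)\le\Lambda(A)+F(\lambda_1)$. The function $F$ is convex, and $0\le1-\lambda_1/\lambda\le1/n+n/A^2$. Hence Lemma~\ref{lem:F} gives
\[
F(\lambda_1)-F(\lambda)\le2(1-\lambda_1/\lambda)\log3=O((\log n)/n).
\]

For the lower bound, let $d=(\log n)/\lambda$, and let $F_d$ be the supremum defining $F(\lambda)$ restricted to $T\le d$. For any $T\ge0$ let $\tau=\Pr[T>d]$. Conditioning on whether $T>d$ gives
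\[
I(T;T+Z)-\lambda\E{T}\le H_e(\tau)+(1-\tau)F_d+\tau\big(F(\lambda)-\lambda d\big)\le\log\big(e^{F_d}+e^{F(\lambda)}/n\big)
\]
where $H_e$ is the binary entropy in nats. Thus $F_d\ge F(\lambda)+\log(1-1/n)$, and there is a $T\in[0,d]$ with
\[
I(T;T+Z)-\lambda\E{T}\ge F(\lambda)-2/n.
\]
Comparing with $I(T;T+Z)-\frac\lambda2\E{T}\le F(\lambda/2)$ shows that $\lambda\E{T}\le c$.

Take $R=A-T$. Since $T/A\le(\log n)/n\le1/2$, we have $\delta(R)\le cn/A^2$ and
\[
\Lambda(R)-\Lambda(A)\ge(n-1)\log(1-T/A)\ge-\lambda T\left(1+\frac{\log n}{n}\right).
\]
Lemma~\ref{lem:radial} now gives $C_n(A)\ge\Lambda(A)+F(\lambda)-O((\log n)/n)$. This proves \eqref{eq:dim}.

It remains to treat fixed $n\ge2$ and $A\to\infty$. Lemmas~\ref{lem:radial} and~\ref{lem:F} give
\[
S_n(A)=b_n+(n-1)\log A+o(1),\qquad F(n/A)=\log\frac{A}{n\sqrt{2\pi e}}+o(1).
\]
Their sum is $\log\big(\Vol(A)/(2\pi e)^{n/2}\big)+o(1)$. The same expression holds for $C_n(A)$, by \eqref{eq:crude} and by using the uniform input on the ball.

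\end{document}
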